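\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\title{Relation ranges of solvable and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated group is densely related if at every scale it has a relation that is not a consequence of shorter ones. Cornulier and Le Boudec proved that a finitely generated metabelian, or center-by-metabelian, group is either finitely presented or densely related. We prove this dichotomy for all finitely generated abelian-by-polycyclic groups.

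We show that it fails for ($2$-nilpotent)-by-abelian groups and for linear groups, and we determine all the relation ranges in these two classes: up to equivalence, they are the complements of recursively enumerable sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=F/R$, where $F$ is free on a finite set $S$, and let $R_n$ be the normal closure of the elements of $R$ of length at most $n$. The \textbf{relation range} $\RR_S(G)$, which goes back to Bowditch \cite{Bow}, is the set of $n\ge1$ with $R_n\ne R_{n-1}$. Two sets of positive integers are equivalent, written $I\sim I'$, if their logarithms are at finite Hausdorff distance; all finite sets are regarded as equivalent. The class $\RR(G)$ of $\RR_S(G)$ is a quasi-isometry invariant, and it is finite exactly when $G$ is finitely presented. Following Cornulier and Le Boudec \cite{CLB}, we call $G$ \textbf{densely related} if $\RR(G)\sim\N$, and \textbf{lacunary presented} otherwise.

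Cornulier and Le Boudec showed that only the two extreme behaviors occur among metabelian, center-by-metabelian and nilpotent-by-cyclic groups \cite[Th.~1.8]{CLB}. They also showed that every set is the relation range of a ($3$-nilpotent)-by-abelian group \cite[Prop.~1.7]{CLB}, and asked whether the dichotomy holds for linear groups \cite[Question~1.12]{CLB}. Our first result extends the dichotomy from metabelian groups to the class studied by P.~Hall \cite{Hal54}.

\begin{thm}\label{thm-A}
Let $G$ be a finitely generated group with an abelian normal subgroup $A$ such that $G/A$ is virtually polycyclic. Then $G$ is either finitely presented or densely related.
\end{thm}

There is no assumption on the torsion of $A$, and the extension need not split. As densely related groups have no simply connected asymptotic cone \cite[Th.~1.2]{CLB}, we obtain:

\begin{cor}
A finitely generated abelian-by-polycyclic group with at least one simply connected asymptotic cone is finitely presented.
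\end{cor}

The metabelian case rests on the Bieri--Strebel characterization of finite presentability \cite{BS80}. For split abelian-by-nilpotent groups, Strebel \cite{Str} gave a sufficient condition of the same kind. Our proof does not go through such a criterion. When $G/A$ is nilpotent, we show that a single wide gap in the relation range makes commutativity spread to all scales (Theorem \ref{thm-gap}). We then reduce the general case to a slight extension of this one (Theorem \ref{thm-good}). The reduction reproves, and extends to lacunary presented groups, the theorem of Brookes, Roseblade and Wilson \cite{BRW} that finitely presented abelian-by-polycyclic groups are virtually nilpotent-by-nilpotent.

\medskip

The second result deals with ($2$-nilpotent)-by-abelian groups, which lie between the positive and the negative results of \cite{CLB}, and with linear groups. A set of integers is \textbf{co-r.e.} if its complement is recursively enumerable.

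\begin{thm}\label{thm-B}
Let $I$ be a set of positive integers and $p$ a prime. The following are equivalent:
\begin{enumerate}
\item $I$ is equivalent to a co-r.e.\ set;
\item $I\sim\RR(G)$ for a finitely generated linear group $G$;
\item $I\sim\RR(G)$ for a finitely generated ($2$-nilpotent)-by-abelian group $G$;
\item $I\sim\RR(G)$ for a finitely generated group $G$ which is at the same time linear in characteristic $p$, ($2$-nilpotent)-by-abelian, and abelian-by-(finitely presented metabelian).
\end{enumerate}
\end{thm}

For instance $\{n!:n\ge1\}$ is the relation range of a solvable linear group, so the answer to \cite[Question~1.12]{CLB} is negative already for solvable groups. Theorem \ref{thm-B} also shows that in Theorem \ref{thm-A} one can replace neither ``abelian'' by ``$2$-nilpotent'', nor ``virtually polycyclic'' by ``finitely presented metabelian''.

Like the solvable examples of \cite{CLB,CT}, the groups in (4) are quotients of groups of Abels type \cite{Abe}. The idea of running a counter machine inside a finitely presented solvable group is due to Kharlampovich \cite{Kha82}, who obtained unsolvable word problems in the variety of center-by-($2$-nilpotent)-by-abelian groups (see \cite{Kha90}). Here we need in addition that the quotient by a central subgroup be linear, and we must control word lengths for every configuration of the machine.

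The following is left open.

\begin{que}
Does the dichotomy hold for central extensions of abelian-by-polycyclic groups? Which sets are relation ranges of solvable linear groups in characteristic zero?
\end{que}

\subsection*{Outline}
Section \ref{sec-prelim} states the main results that we quote. Theorem \ref{thm-A} is proved in Sections \ref{sec-comm} and \ref{sec-poly}, and Theorem \ref{thm-B} in Section \ref{sec-linear}, which is independent of them.

\section{Preliminaries}\label{sec-prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. If $G$ is lacunary presented, then so are its finite index subgroups, and for every $c$ there are arbitrarily large $n$ with $R_n=R_{cn}$.

An epimorphism $\chi:G\to\Z$ \textbf{contracts} if there are $t\in G$ with $\chi(t)=\pm1$ and a finitely generated subgroup $L$ with $tLt^{-1}\subset L$ and $\ker\chi=\bigcup_{j\ge0}t^{-j}Lt^j$. We use three results from \cite{CLB}, the second of which is due to Bieri, Groves and Strebel.

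\begin{thm}[{\cite[Th.~1.11, Th.~4.35, Cor.~3.9]{CLB}}]\label{thm-CLB}\leavevmode
\begin{enumerate}
\item If a finitely generated lacunary presented group satisfies a law, then all its epimorphisms onto $\Z$ contract.
\item A finitely generated metabelian group whose epimorphisms onto $\Z$ all contract is finitely presented.
\item Let $Z$ be a central subgroup of a finitely presented group $E$, and let $Z_n$ be generated by the elements of $Z$ of length at most $n$ in $E$. Then $\RR(E/Z)\sim\{n:Z_n\ne Z_{n-1}\}$.
\end{enumerate}
\end{thm}

Integral group rings of polycyclic groups are noetherian, and finitely generated abelian-by-polycyclic groups satisfy the maximal condition on normal subgroups \cite{Hal54}. A \textbf{plinth} of a polycyclic group $P$ is a free abelian normal subgroup $C\neq1$ such that every finite index subgroup of $P$ is irreducible on $C\otimes\Q$.

\begin{thm}[Roseblade]\label{thm-Ros}
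Let $C$ be a free abelian normal subgroup of a polycyclic group $P$.
\begin{enumerate}
\item Assume that every element of $C\smallsetminus\{1\}$ has infinitely many $P$-conjugates. If $\p$ is a $P$-invariant prime ideal of $\Fp C$ with $C\cap(1+\p)=\{1\}$, then $\p=0$ \cite[Th.~D]{Ros78}.
\item If $C$ is a plinth and $0\ne\lambda\in\Fp C$, then some maximal ideal of $\Fp C$ contains no $P$-conjugate of $\lambda$ \cite[Th.~E]{Ros73}.
\end{enumerate}
\end{thm}

A group $U$ acts \textbf{unipotently} on a module if, for some $d$, the module is killed by $(u_1-1)\cdots(u_d-1)$ for all $u_1,\dots,u_d\in U$.

\section{Propagation of commutativity}\label{sec-comm}

\subsection{Commutative subgraphs}

Let $\Gamma=\langle S\mid\mathcal W\rangle$, where the words of $\mathcal W$ have length at most $n$, and let $Q$ be a quotient of $\Gamma$. The Cayley graph of $Q$ has one edge from $y$ to $ys$ for each $(y,s)\in Q\times S$. The \textbf{label} of a path is the element \emph{of $\Gamma$} that it spells. Sets of vertices are identified with full subgraphs, and $B(m)$ is the ball of radius $m$ around $1$.

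\begin{defn}
A connected subgraph $\Omega$ is \textbf{commutative} if the labels of the loops of $\Omega$ at a vertex $y$ commute with each other.
\end{defn}

This does not depend on $y$, and passes to left translates and connected subgraphs. If $\Omega$ is commutative, the label of a loop at $y$ only depends on its class in the group of $1$-cycles $Z_1(\Omega)$, which gives a homomorphism $h_y:Z_1(\Omega)\to\Gamma$. These homomorphisms are compatible with inclusions of commutative subgraphs. If a path of $\Omega$ from $y$ to $y'$ has label $w$, then
\begin{equation}\label{eq-base}
h_y(\gamma)=w\,h_{y'}(\gamma)\,w^{-1}.
\end{equation}

The next proposition is the key step. Its induction is modeled on Baumslag's argument \cite{Bau}, with the explicit module relation used there replaced by a homomorphism which exists for any presentation.

\begin{prop}\label{prop-spread}
Let $N$ be a normal subgroup of $Q$ generated by a subset $S_N$ of $S$, and let $t\in S$ be central modulo $N$. Let $m\ge\max(n,2)$, and assume that $NB(m+3)$ is commutative. Then the elements $vxv^{-1}$, where $v$ is a word in $S_N\cup\{t\}$ and $x$ is a relation of $Q$ of length at most $m$, commute with each other in $\Gamma$.
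\end{prop}

\begin{proof}
We work in the Cayley graph of $Q\times\Z$ with respect to the generators $(s,0)$, $s\in S$, and $\tau=(t,1)$. The $\tau$-edges are given the label $t\in\Gamma$, so that the above notions make sense. Put
\[\Omega_{[i,j]}=\bigcup_{i\le l\le j}\tau^lNB(m).\]
Since $\tau$ is central modulo $N$, these subgraphs are connected, and $\tau g\Omega_{[i,j]}=g\Omega_{[i+1,j+1]}$ for every $g\in Q\times\Z$. The elements in the statement are labels of loops at $1$ in $\bigcup_k\Omega_{[-k,k]}$. So it is enough to show that $\Omega_{[0,k]}$ is commutative for all $k\ge3$. This holds for $k=3$, because $\Omega_{[0,3]}$ projects into $NB(m+3)$ and the projection preserves labels. Assume that it holds for some $k\ge3$.

For each vertex $y$, choose a path $\pi_y$ from $y$ to $\tau y$ inside $yN\cup\tau yN$. If $e$ is an edge from $y$ to $y'$ with label $s$, the chain
\[\eta(e)=\tau^{k-2}(\tau e-e+\pi_y-\pi_{y'})\]
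is a cycle in the connected subgraph $Y_e=\bigcup_{j=0}^{k-1}\tau^j(yN\cup y'N)$. Whenever $e$ lies in $g\Omega_{[0,1]}$, which is the case for $g=y$, we have $Y_e\subset g\Omega_{[0,k]}$. So $Y_e$ is commutative, and we may put
\[\phi(e)=h_y(\eta(e))\,s\in\Gamma,\]
with $h_y$ computed in $Y_e$. Extend $\phi$ multiplicatively to paths, and $\eta$ linearly to chains. By \eqref{eq-base}, a path $\gamma$ of $g\Omega_{[0,1]}$ with origin $y$ and label $w$ satisfies $\phi(\gamma)=h_y(\eta(\gamma))w$, with $h_y$ computed in $g\Omega_{[0,k]}$. If $\gamma$ is a loop, the auxiliary paths cancel and
\begin{equation}\label{eq-phi}
\phi(\gamma)=h_y\big(\gamma-\tau^{k-2}\gamma+\tau^{k-1}\gamma\big).
\end{equation}
If moreover $w=1$, then $\phi(\gamma)=1$, since $h_y(\tau^j\gamma)$ is conjugate to $w$ for $0\le j\le k-1$.

Now $\Gamma\times\Z$ is presented on $S\sqcup\{\tau\}$ by $\mathcal W$ and the words $[t^{-1}\tau,s]$, $s\in S$. Read from any vertex $g$, each of these words is a loop of $g\Omega_{[0,1]}$ with trivial label. An arbitrary loop with trivial label spells a relation of $\Gamma\times\Z$, and is therefore killed by $\phi$. In particular, \emph{if two loops at the same vertex have commuting labels, then their images under $\phi$ commute.}

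Let $\alpha$ be a loop of $\Omega_{[0,1]}$ and $\beta$ a loop of $\Omega_{[1,2]}$, both based at $\tau$. Their labels commute, so $\phi(\alpha)$ and $\phi(\beta)$ commute. Let $a$ be the label of $\alpha$, let $b=h_\tau(\tau^{k-1}\beta)$, computed in $\Omega_{[1,k+1]}$, and let $M=h_\tau(Z_1(\Omega_{[1,k]}))$. The group $M$ is abelian and commutes with $a$ and $b$, as $\Omega_{[0,k]}$ and $\Omega_{[1,k+1]}$ are commutative. Since $k\ge3$, the cycles $\tau^{k-2}\alpha$, $\tau^{k-1}\alpha$, $\beta$ and $\tau^{k-2}\beta$ lie in $\Omega_{[1,k]}$. So \eqref{eq-phi} gives $\phi(\alpha)\in aM$ and $\phi(\beta)\in bM$, and it follows that $[a,b]=1$.

We have $Z_1(\Omega_{[1,k+1]})=Z_1(\Omega_{[1,k]})+Z_1(\Omega_{[k,k+1]})$, and every element of the last summand has the form $\tau^{k-1}\beta$. Hence $a$ commutes with the labels of all loops of $\Omega_{[1,k+1]}$ at $\tau$. The graph $\Omega_{[0,k+1]}$ is the union of $\Omega_{[0,1]}$ and $\Omega_{[1,k+1]}$, which have connected intersection. By van Kampen's theorem it is commutative.
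\end{proof}

\subsection{One gap implies finite presentability}

\begin{lem}\label{lem-fill}
Let $Q$ be a polycyclic group generated by $S$, and $N$ a normal subgroup generated by $S_N\subset S$, with $Q/N$ nilpotent. There is an integer $c_0\ge1$ such that, for all $m\ge1$, every word read along a loop of $NB(m)$ at $1$ is a product in $F$ of elements $vxv^{-1}$, where $v$ is a word in $S_N$ and $x$ is a relation of $Q$ of length at most $c_0m$.
\end{lem}

\begin{proof}
Let $F_N=\langle S_N\rangle\le F$, and fix a finite presentation of $Q/N$ on $S$. Let $\mathcal W_0$ be a finite set of relations of $Q$ containing defining relators for $N$ on $S_N$, an element of $\rho F_N$ for each relator $\rho$ of $Q/N$, and an element of $sus^{-1}F_N$ for each $s\in S^{\pm1}$ and $u\in S_N$. Let $E_l$ be generated by the $F_N$-conjugates of the words $wrw^{-1}$ with $r\in\mathcal W_0$ and $|w|\le l$. The subgroups $H_l=F_NE_l$ satisfy $sH_ls^{-1}\subset H_{l+1}$ for $s\in S^{\pm1}$. Hence $w\rho w^{-1}\in H_{|w|}$ for every relator $\rho$ of $Q/N$.

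Our word traces a loop in the ball of radius $m$ of $Q/N$, so it is a product of relations of $Q/N$ of length at most $2m+1$. Finitely generated nilpotent groups satisfy a linear isodiametric inequality \cite{GHR}: each of these relations is a product of words $w\rho^{\pm1}w^{-1}$ with $|w|\le l$, where $l=O(m)$. So our word lies in $F_NE_l$. It is a relation of $Q$, and the relations of $Q$ lying in $F_N$ belong to $E_0$. Hence it lies in $E_l$.
\end{proof}

\begin{thm}\label{thm-gap}
Let $G$ be finitely generated, with an abelian normal subgroup $A$ such that $Q=G/A$ is polycyclic. Assume that some normal subgroup $U$ of $Q$, with $Q/U$ nilpotent, acts unipotently on $A$. Then there are a finite generating set $S$ and a constant $c$ such that, if $R_n=R_{cn}$ for one $n\ge2$, then $G$ is finitely presented.
\end{thm}

\begin{proof}
Choose normal subgroups $U=U_0\le\dots\le U_h=Q$ and $t_i\in G$ such that $U_{i+1}$ is generated by $U_i$ and the image of $t_i$, which is central modulo $U_i$. Choose a finite set $S_0\subset G$ whose image generates $U$, and put $S_{i+1}=S_i\cup\{t_i\}$. Adding elements of $A$ to $S_0$, we may assume that $S=S_h$ generates $G$. Let $c_0$ satisfy Lemma \ref{lem-fill} for all the $U_i$. Put $m_h=n$ and $m_i=c_0m_{i+1}+3$, so that $m_0=O(n)$. Let $\Gamma=F/R_n=F/R_{cn}$. We claim that if $c$ is large enough, independently of $n$, then every $U_iB(m_i)$ is commutative.

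Let $d$ be as in the definition of a unipotent action. Consider the words
\[[u_j,[\dots,[u_1,x]\dots]],\qquad 0\le j\le d,\]
where $u_1,\dots,u_j\in S_0^{\pm1}$ and $x$ is a relation of $Q$ of length at most $c_0m_0$. In $G$ they commute with each other, and those with $j=d$ are trivial. These are relations of length $O(n)$, so for large $c$ they hold in $\Gamma$. The above words then generate an abelian subgroup of $\Gamma$ normalized by $S_0$. By Lemma \ref{lem-fill}, $U_0B(m_0)$ is commutative. The step from $i$ to $i+1$ is Proposition \ref{prop-spread}, with $N=U_i$ and $m=c_0m_{i+1}$, followed by Lemma \ref{lem-fill} for $U_{i+1}$.

For $i=h$ the claim says that the kernel of $\Gamma\to Q$ is abelian. So the finitely presented group $\Gamma$ satisfies the maximal condition on normal subgroups, and its quotient $G$ is finitely presented.
\end{proof}

\section{Abelian-by-polycyclic groups}\label{sec-poly}

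In this section $G$ is finitely generated, $A$ is an abelian normal subgroup, and $Q=G/A$ is polycyclic. Thus $A$ is a finitely generated $Q$-module. Call a module over a polycyclic group \textbf{good} if some term of the lower central series of some finite index subgroup acts unipotently, and \textbf{bad} otherwise. Being good is stable under quotients and extensions, and is unaffected by passing to a finite index subgroup.

\begin{thm}\label{thm-good}
If $G$ is lacunary presented, then $A$ is good.
\end{thm}

Theorem \ref{thm-A} follows by applying Theorems \ref{thm-good} and \ref{thm-gap} to suitable finite index subgroups.

\subsection{Three lemmas}

\begin{lem}\label{lem-orbit}
Assume that $G$ is lacunary presented. Let $W=\bigoplus_xW_x$ be a $Q$-module whose summands are permuted through a nilpotent quotient of $Q$, and let $f:A\to W$ be a module homomorphism. If the $x$-component of $f$ is non-zero, then $x$ has a finite orbit.
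\end{lem}

\begin{proof}
A subgroup of infinite index in a finitely generated nilpotent group is killed by an epimorphism onto $\Z$. So if the orbit is infinite, some epimorphism $\chi:G\to\Z$ kills the stabilizer of $x$. Project onto the summands in this orbit, and give $W_{gx}$ the degree $\chi(g)$. By Theorem \ref{thm-CLB}(1), $\chi$ contracts; let $t,L$ be as in the definition. As $L\cap A$ is a finitely generated $L$-module, $f(L\cap A)$ involves only finitely many degrees. It is also stable under $t$, which shifts degrees, so it is zero. Since $A=\bigcup t^{-j}(L\cap A)t^j$, we get $f=0$, a contradiction.
\end{proof}

The following is a form of the generic freeness of Hall \cite{Hal59} and Roseblade \cite{Ros73}, and the proof is theirs.

\begin{lem}\label{lem-free}
Let $P$ be polycyclic, $U$ a normal subgroup, and $M$ a finitely generated $P$-module. Let either $D=\Z$ and $C=1$, or $pM=0$ and $D=\Fp C$ with $C$ a free abelian normal subgroup of $P$. Let $V$ be a finitely generated $UC$-submodule generating $M$. There is $0\ne\lambda\in D$ such that $V_\m$ and $(M/V)_\m$ are free over $D_\m$ for every maximal ideal $\m$ containing no $P$-conjugate of $\lambda$.

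For such $\m$, it follows that $M_\m$ is free, that $V/\m V$ embeds in $M/\m M$, and that the dimension of $V/\m V$ is the $D$-rank of $V$.
\end{lem}

\begin{proof}
Call a $D$-module generically free if it is free at all $\m$ avoiding the conjugates of some $\lambda\ne0$. Finitely generated $D$-modules are generically free. So is the union of an ascending chain, starting from $0$, whose factors are twists under $P$ of finitely many generically free modules.

Take a subnormal series $C=P_0\lhd\dots\lhd P_l=P$ with cyclic factors, passing through $UC$. Assume that finitely generated $P_i$-modules (killed by $p$ in the second case) are generically free. Write $P_{i+1}=\langle P_i,t\rangle$, and let $W$ be a $P_{i+1}$-module generated by such a $P_i$-module $W_0$. Adding $tW_0,t^{-1}W_0,t^2W_0,\dots$ in turn gives a chain from $W_0$ to $W$ whose factors are twists of the modules $W_0/(W_0\cap\sum_{j=1}^mt^{\varepsilon j}W_0)$, with $m\ge1$ and $\varepsilon=\pm1$. By noetherianity there are finitely many of these. So $W/W_0$ and $W$ are generically free. The lemma follows by induction on $i$.
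\end{proof}

\begin{lem}\label{lem-log}
Let $t\in\mathrm{GL}_r(\Z)$ have infinite order, with $\Q[t]$ a field. For $m\ge2$, every class in $\Z^r/m\Z^r$ has a representative of length $O(\log m)$ in $\Z^r\rtimes\langle t\rangle$.
\end{lem}

\begin{proof}
Write $\R^r=E_-\oplus E_0\oplus E_+$ according to whether the eigenvalues of $t$ have modulus $<1$, $=1$ or $>1$. By Kronecker's theorem they do not all have modulus $1$. Minkowski's theorem then gives $0\ne\theta\in\Z[t]$ with norm at most $1/2$ on $E_0$, for a suitable norm on $E_0$. Let $j=\lceil\log_2m\rceil$. Since $m\theta^j\Z^r$ is a lattice contained in $m\Z^r$, every class has a representative in $m\theta^j[0,1]^r$. Its $E_0$-component is bounded, and its other components have norm $m^{O(1)}$. So it has length $O(\log m)$ in $\R^r\rtimes\langle t\rangle$, in which $\Z^r\rtimes\langle t\rangle$ is a cocompact lattice.
\end{proof}

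\subsection{Modules that are torsion-free over a plinth}

We count relations in quotients of the module, in the spirit of Wilson's use of the Golod--Shafarevich inequality \cite{Wil}.

\begin{prop}\label{prop-count}
Assume that $Q$ maps onto $P=C\rtimes T$, where $C$ is a plinth and $T\ne1$ is free abelian and acts faithfully on $C$. Assume that $A$ has a non-zero quotient $M$ which is an $\Fp P$-module, torsion-free over $\Fp C$. Then $G$ is densely related.
\end{prop}

\begin{proof}
Let $r$ be the rank of $C$. Then $T$ is a group of units in a number field of degree $r$, so it has rank at most $r-1$ by Dirichlet's theorem. Let $L=\ker(Q\to P)$, and choose $1\ne u_0\in C$ acting trivially on the finite groups $H^i(L,\Fp)$, $i\le2$. By Lemma \ref{lem-free} and Theorem \ref{thm-Ros}(2), there is a maximal ideal $\m$ of $\Fp C$ such that $M_\m$ is free and $u_0-1\notin\m$. Let $e$ be the order of $(\Fp C/\m)^\times$.

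Passing to finite index subgroups of $T$ and $G$, we assume that $T$ stabilizes $\m$ and acts trivially on $\Fp C/\m^2$, hence on every $\m^i/\m^{i+1}$. Then $\Phi=M/\m M$ is a non-zero finitely generated $\Fp T$-module. By freeness,
\begin{equation}\label{eq-gr}
\m^iM/\m^{i+1}M=(\m^i/\m^{i+1})\otimes_{\Fp C/\m}\Phi
\end{equation}
is a direct sum of $\binom{i+r-1}{r-1}$ copies of $\Phi$. Let $J\subset\Fp T$ be the annihilator of $\Phi$, let $\p$ be a minimal prime over $J$, and choose $a\in A$ with non-zero image in $\Phi_\p$. The local artinian ring $\Lambda=(\Fp T/J)_\p$ has finite dimension $\ell$ over a coefficient field $\kappa$.

Let $q$ be a power of $p$. The group $C^{eq}$ acts trivially on $M/\m^qM$, and $f^q$ acts as zero for $f\in J$. Moreover $T^q$ acts trivially on $\Fp C/\m^q$, so its action on $M/\m^qM$ commutes with $P$. Make $M/\m^qM$ an $\Fp T/J$-module by letting $f$ act as $f^q$, and let $V$ be its localization at $\p$. This is a $\Lambda P$-module on which $C^{eq}T^q$ acts by elements of $\Lambda$. Hence every $P$-orbit in $V\otimes_\kappa V$ spans a subspace of dimension at most
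\begin{equation}\label{eq-orbit}
\ell^2\,[P:C^{eq}T^q]\le\ell^2e^rq^{2r-1}.
\end{equation}
Localization is exact, and the image of $a$ in $\Phi$ is not killed by any $f^q$ with $f\notin\p$. So \eqref{eq-gr} shows that the $C$-orbit of the image of $a$ in $V$ contains $\kappa$-independent vectors $v_1,\dots,v_d$, where $d=\binom{q+r-1}{r}\ge q^r/r!$. By Lemma \ref{lem-log}, $v_i$ is the image of a conjugate of $a$ represented by a word $x_i\in F$ of length $O(\log q)$.

For $i\le2$, the element $u_0-1$ is invertible on $H^i(L,V)=H^i(L,\Fp)\otimes V$, so $C$ has no cohomology with these coefficients. The Lyndon--Hochschild--Serre spectral sequences give $H^2(Q,V)=0$. Hence $A\to V$ extends to a homomorphism $G\to V\rtimes P$ lifting $G\to P$. Let $H$ be the set $V\times(V\otimes_\kappa V)$ with the group law
\[(v,w)(v',w')=(v+v',\,w+w'+v\otimes v').\]
Lift $F\to V\rtimes P$ to $\psi:F\to H\rtimes P$. Then $\psi(R)\subset V\otimes_\kappa V$, and by \eqref{eq-orbit} the span of $\psi(R_n)$ has dimension at most $(2|S|+1)^n\ell^2e^rq^{2r-1}$. On the other hand the relations $[x_i,x_j]$, $i<j$, have the $\binom d2$ independent images $v_i\otimes v_j-v_j\otimes v_i$, and $\binom d2$ grows like $q^{2r}$. Taking $q=p^{c_1n}$ for a large constant $c_1$, we find for every $n\ge1$ a relation of length $O(n)$ outside $R_n$.
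\end{proof}

\subsection{Proof of Theorem \ref{thm-good}}

Assume that $G$ is lacunary presented and $A$ is bad. Among all finite index subgroups $Q_1$ of $Q$ and all bad quotients $M$ of the $Q_1$-module $A$, choose a pair for which the image $P$ of $Q_1$ in $\mathrm{Aut}(M)$ has least Hirsch length. We are free to replace $M$ by a bad quotient, and $P$ and $G$ by corresponding finite index subgroups. By Malcev's theorem we may assume that $P$ is torsion-free and $[P,P]$ is nilpotent. Minimality now says:
\begin{itemize}
\item[(a)] if $P_1$ has finite index in $P$, every non-faithful quotient of the $P_1$-module $M$ is good.
\end{itemize}

We may also assume that, for some $j\ge2$, the subgroup $U=\gamma_j(P)$ has least Hirsch length among all terms of the lower central series of all finite index subgroups. Both $U$ and $P/U$ are nilpotent, $U\ne1$ because $M$ is bad, and:
\begin{itemize}
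\item[(b)] if $P_1$ has finite index in $P$, then $\gamma_i(P_1)$ is a finite index subgroup of $U$ for all large $i$.
\end{itemize}
When we replace $P$ by $P_1$, we replace $U$ by $U\cap P_1$; this preserves these properties. As polycyclic groups are residually finite, we can in this way replace $U$ by any of its finite index subgroups that is normal in $P$. A finitely generated unipotent group in characteristic $p$ is finite, so (b) implies:
\begin{itemize}
\item[(c)] $U$ acts through a finite group on every good module of prime exponent.
\end{itemize}

\medskip\noindent\emph{Step 1. Let $D=\Z$, or let $pM=0$ and $D=\Fp[z^{\pm1}]$ with $z\ne1$ central in $P$. Then $M/\m M$ is bad for some maximal ideal $\m$ of $D$.}

Suppose not. Then $M/fM$ is good for all $0\ne f\in D$. Choose $f$ killing the $D$-torsion of $M$. The module $fM$ is a bad torsion-free quotient of $M$, so we may assume that $M$ is $D$-torsion-free. Take $V$ and $\m$ as in Lemma \ref{lem-free}. By (c), $V/\m V$ is finite, so $V$ has finite rank $d$ over $D$.

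Let $\K$ be an algebraic closure of the fraction field of $D$. Let $U_1$ be a finite index subgroup of $U$, normal in $P$, with connected Zariski closure in $\mathrm{GL}(V\otimes_D\K)$. This closure is nilpotent, so it is the direct product of a torus and a unipotent group. Since $M$ is the sum of the translates of $V$, we obtain $M\otimes_D\K=\bigoplus_\chi W_\chi$, where $\chi$ ranges over finitely many $P$-orbits of characters $U_1\to\K^\times$, and $W_\chi\ne0$ is killed by all products of $d$ elements $u-\chi(u)$, $u\in U_1$. We may assume $U=U_1$. By Lemma \ref{lem-orbit}, all these characters are fixed by a finite index subgroup $P_1$. Then $[P_1,U]$ acts unipotently on $M$. It contains $\gamma_i(P_1)$ for large $i$, so $M$ is good, a contradiction.

\medskip\noindent\emph{Step 2. We may assume $pM=0$ for a prime $p$. Every non-trivial conjugacy class of $P$ is infinite.}

The first assertion is Step 1 for $D=\Z$. If $z\ne1$ has a centralizer of finite index, Step 1 applied to this centralizer gives a bad quotient on which $z$ has finite order. This contradicts (a).

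\medskip\noindent\emph{Step 3. We may assume that $M$ is torsion-free over $\Fp Z$, where $Z$ is the center of $U$.}

Let $d$ be the largest Krull dimension of a cyclic $\Fp Z$-submodule of $M$. Then $d>0$, since otherwise a non-trivial power of $Z$ would fix the generators of $M$, hence all of $M$. Each element of $M$ has non-zero image in $M_\p$ for only finitely many primes $\p$ of dimension $d$. So we have a non-zero homomorphism $M\to\bigoplus_{\dim\p=d}M_\p$, where the summands are permuted through $P/U$. By Lemma \ref{lem-orbit} we may assume that $P$ fixes one such $\p$ with $M_\p\ne0$.

The image in $M_\p$ of each generator of $M$ is killed by a power of $\p$. As $\p$ is invariant, one power of $\p$ kills $M_\p$, so $M_\p/\p M_\p\ne0$. The image of $M$ in this module is non-zero and torsion-free over the infinite domain $\Fp Z/\p$. It is bad by (c), hence faithful by (a), so $Z\cap(1+\p)=\{1\}$. By Step 2 and Theorem \ref{thm-Ros}(1), $\p=0$. We replace $M$ by this image.

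\medskip\noindent\emph{Step 4. We may assume that $U$ is a plinth.}

Let $C\ne1$ be a subgroup of $Z$ of least rank among those with a normalizer of finite index. Replacing $P$ by this normalizer, $C$ is a plinth. By Theorem \ref{thm-Ros}(2), we can take $V$ and $\m\subset\Fp C$ as in Lemma \ref{lem-free}. The stabilizer of $\m$ has finite index and contains $U$, and it acts non-faithfully on $M/\m M$. By (a) and (c), $V/\m V$ is finite. So $V$ has finite rank $d>0$ over $\Fp C$, and Step 3 shows that $Z/C$ is finite.

The group $U$ acts linearly on $V\otimes_{\Fp C}\mathrm{Frac}(\Fp C)$, and $u\in C$ has determinant $u^d$. Thus $[U,U]$ meets $C$ trivially, and hence also $Z$. As $U$ is nilpotent, $[U,U]=1$. So $C$ has finite index in $U=Z$, and we may assume $U=C$.

\medskip\noindent\emph{Step 5. Conclusion.}

We may assume that the nilpotent group $P/C$ is torsion-free. If the centralizer of $C$ were larger than $C$, it would contain some $z\notin C$ central modulo $C$. Then $\langle C,z\rangle\otimes\Q$ would be a representation of $P/C$ with a trivial one-dimensional quotient. By the Fitting decomposition for nilpotent groups it would have a non-zero fixed vector, contradicting Step 2. So $P/C$ acts faithfully on $C$. The group $[P,P]C$ is nilpotent by Fitting's theorem, so $[P,P]$ fixes a non-trivial element of $C$, and hence all of $C$ by irreducibility. Thus $P/C$ is abelian, and it is non-trivial by Step 2.

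Take $t\in P\smallsetminus C$, with centralizer $T$. By irreducibility $t-1$ is injective on $C$. So $C\cap T=1$, and the coset $tC$, which contains all conjugates of $t$, is a finite union of $C$-conjugacy classes. Hence $C\rtimes T$ has finite index in $P$. By Proposition \ref{prop-count}, $G$ is densely related, a contradiction. \qed

\section{Linear groups with prescribed relation range}\label{sec-linear}

In Theorem \ref{thm-B}, (4) obviously implies (2) and (3). We first show that each of these implies (1), and then that (1) implies (4).

\subsection{The restriction on the relation range}

If $G$ has solvable word problem, then $\RR_S(G)$ is co-r.e. Indeed, given $n$, we can list the relations of length at most $n$, and search for an expression of each of them as a product of conjugates of relations of length less than $n$. The search ends if and only if $n\notin\RR_S(G)$. Finitely generated linear groups have solvable word problem \cite{Rab}, so (2) implies (1).

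Now let $N$ be a $2$-nilpotent normal subgroup of $G$ with $G/N$ abelian. Since $\N$ is co-r.e., we may assume that $G$ is lacunary presented. By Theorem \ref{thm-CLB}(1), all epimorphisms of $G$ onto $\Z$ contract. The same then holds for $\bar G=G/[N,N]$, which is finitely presented by Theorem \ref{thm-CLB}(2). Being residually finite \cite{Hal59}, $\bar G$ has solvable word problem. Its relators generate $[N,N]$ as a $\Z[G/N]$-module. Writing a relation of $\bar G$ as a product of conjugates of relators expresses it in terms of these generators. Equality is decidable in a finitely generated $\Z[G/N]$-module, by Gr\"obner bases. So $G$ has solvable word problem, and (3) implies (1).

\subsection{A machine with stacks}

Let $I$ be co-r.e. Then so is $J=\{\ell\ge0:I\cap[p^\ell,p^{\ell+1})\ne\emptyset\}$, and $I\sim\{p^\ell:\ell\in J\}$.

Let $\mathcal D$ be a finite alphabet containing a letter $x$ and three other letters called blanks. A \textbf{stack} is an infinite sequence of letters of the form $w\,\mathsf b^\infty$, with $w$ a finite word and $\mathsf b$ a blank. Its \textbf{height} is the least possible length of $w$.

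A machine with $\nu$ stacks has a finite set of states $\mathcal S$ and finitely many instructions. A configuration consists of a state and $\nu$ stacks. An instruction specifies a state $s$ and a tuple of words $\mathbf u=(u_1,\dots,u_\nu)$, and applies to the configurations in state $s$ whose $i$-th stack begins with $u_i$ for all $i$. It either halts, or replaces these prefixes by a tuple $\mathbf v$ and moves to a state $s'$. Exactly one instruction must apply to each configuration. Two configurations are equivalent if the computations starting from them meet. Let $\Sigma$ be the set of equivalence classes of configurations from which the machine never halts.

\begin{lem}\label{lem-machine}
There are a machine and a surjection $\ell:\Sigma\to J$ such that, for every $\omega\in\Sigma$:
\begin{enumerate}
\item every configuration in $\omega$ has a stack of height at least $\ell(\omega)/2$;
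\item some configuration in $\omega$ has all its stacks of the form $x^m\mathsf b^\infty$, with $\mathsf b$ a blank and $m\le\lceil\ell(\omega)/2\rceil$ (both depending on the stack).
\end{enumerate}
\end{lem}

\begin{proof}
We use a stack as a counter, whose value is the number of initial letters $x$. What follows these letters is the \emph{residue} of the stack; counter operations do not change it. To \emph{clean} a stack is to remove its initial letters $x$, then one more letter, and then the initial letters $x$ again. This takes finite time, sets the counter to zero, and lowers the height of the residue unless the residue is constant.

By \cite{Min}, there is a counter machine $\mathsf M$ with counters $y_1,\dots,y_k$ which, started on $(\ell,0,\dots,0)$, halts if and only if $\ell\notin J$. Our machine has stacks $a,b,t,t',y_1,\dots,y_k$, and repeats the following stages. Moving one unit from a counter to another is done by a single instruction.
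\begin{itemize}
\item[(i)] Move all of $b$ to $a$ and all of $t'$ to $t$. Add one to $t$. Clean $b$, $t'$ and all the $y_i$.
\item[(ii)] Move all of $a$ to $b$, adding one to $y_1$ with each unit moved. Clean $a$.
\item[(iii)] Put $\mathsf M$ in its initial state. While $t>0$, move one unit from $t$ to $t'$ and execute one step of $\mathsf M$, halting if $\mathsf M$ does. Then clean $t$.
\end{itemize}
Each stage ends in finite time, from whatever configuration it is entered or resumed. So an infinite computation eventually reaches the beginning of (ii) with $a=\ell$, $t=\theta$ and all other counters zero, for some $\ell,\theta$. It returns there with the values $(\ell,\theta+1),(\ell,\theta+2),\dots$. Hence $\ell\in J$, and $\ell$ only depends on the class $\omega$ of the computation. Clearly every element of $J$ arises. The sum of the heights of $a$ and $b$ never increases, and it is at least $\ell$ at these returns. This proves (1).

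Every stack is cleaned in each round, so all residues are eventually constant. Let $c_\theta$ be the configuration at the beginning of (ii) with these constant residues and the values $(\ell,\theta)$. Then $c_\theta\in\omega$ for large $\theta$, and $c_\theta$ leads to $c_{\theta+1}$ for all $\theta\ge0$. So $c_0\in\omega$. Starting from $c_0$ and moving $\lfloor\ell/2\rfloor$ units in stage (ii) gives (2).
\end{proof}

\subsection{Configurations as rational functions}

We use the Frobenius map to attach digits to a rational function, as in the theory of automatic sequences \cite{Chr}. Let $q=p^2$, let $\OO_1=\Fp[x,x^{-1},(x-1)^{-1}]$, and let $\sigma(f)=f^q$. The polynomials $x,1,x^{q-1},(x-1)^{q-1}$ are linearly independent. We take as alphabet $\mathcal D$ a basis of the polynomials of degree less than $q$ containing them, the last three being the blanks. So the blanks are the $\epsilon^{1-q}$ for $\epsilon\in\{1,x^{-1},(x-1)^{-1}\}$. Associate to each stack $w$ an element $[w]\in\OO_1$ by the compatible rules
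\[[(\epsilon^{1-q})^\infty]=\epsilon,\qquad [d\,w]=d\,\sigma([w])\quad(d\in\mathcal D).\]

Let $L_m\subset\OO_1$ be the space of functions with poles of order at most $q^m$ at $0$ and $1$, and less than $q^m$ at $\infty$. It has dimension $3q^m$. Since $\mathcal D$ is a basis of $\OO_1$ over $\sigma(\OO_1)$, comparing dimensions gives $L_{m+1}=\bigoplus_{d\in\mathcal D}d\,\sigma(L_m)$. By induction, \emph{the stacks of height at most $m$ form a basis of $L_m$.}

Let $\OO=\OO_1^{\otimes\nu}$, with variables $x_1,\dots,x_\nu$, and let $T\le\OO^\times$ be generated by the $x_i$ and $x_i-1$. The configurations of the machine of Lemma \ref{lem-machine} form an $\Fp$-basis of $\OO^{\mathcal S}=\bigoplus_se_s\OO$. Prefixing the stacks by $\mathbf u$ is a map $f\mapsto\alpha_{\mathbf u}\sigma_{\mathbf u}(f)$, where $\alpha_{\mathbf u}\in\OO$ and $\sigma_{\mathbf u}$ is the ring endomorphism $x_i\mapsto x_i^{q^{|u_i|}}$. For a halting instruction we put $s'=s$, $\alpha_{\mathbf v}=0$ and $\sigma_{\mathbf v}=\mathrm{id}$.

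Let $M$ be the free right $\OO$-module on the $e_s$ and on two more elements $e_\iota,e'_\iota$ for each instruction $\iota=(s,\mathbf u;s',\mathbf v)$. Make it a bimodule by
\[fe_s=e_sf,\qquad fe_\iota=e_\iota\sigma_{\mathbf u}(f),\qquad fe'_\iota=e'_\iota\sigma_{\mathbf v}(f).\]
As a left module, $M$ has a finite basis containing all the $e_s,e_\iota,e'_\iota$. Let $M_r$ be the right submodule generated by the elements $e_\iota-e_s\alpha_{\mathbf u}$ and $e'_\iota-e_{s'}\alpha_{\mathbf v}$, and $M_l$ the left submodule generated by the $e_\iota-e'_\iota$. Then $M/M_r=\OO^{\mathcal S}$, and $M/M_l$ is a free left module with a basis containing the $e_s$.

The vector space $Z=M/(M_r+M_l)$ is the quotient of $\OO^{\mathcal S}$ by the elements $e_s\alpha_{\mathbf u}\sigma_{\mathbf u}(f)-e_{s'}\alpha_{\mathbf v}\sigma_{\mathbf v}(f)$. These identify each configuration with its successor, or with $0$ if the machine halts. Therefore \emph{$\Sigma$ is a basis of $Z$.}

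\subsection{A group of Abels type}

Let $\Ab$ be the group of matrices
\[\begin{pmatrix}1&a_{12}&a_{13}&a_{14}\\&d_2&a_{23}&a_{24}\\&&d_3&a_{34}\\&&&1\end{pmatrix},
\qquad\begin{array}{l}d_2,d_3\in T,\\ a_{12},a_{34}\in\OO,\\ a_{13},a_{14},a_{23},a_{24}\in M.\end{array}\]
Write $D=T\times T$ for the diagonal subgroup, and $X_{ij}$ for the group of elementary matrices $x_{ij}(\cdot)$. For $M=\OO$ the next result is known; see \cite{Abe,CT}, and \cite{SR} for a general statement due to Strebel. We adapt the argument to bimodules.

\begin{prop}\label{prop-fp}
The group $\Ab$ is finitely presented.
\end{prop}

\begin{proof}
We use the following case of the Bieri--Strebel criterion \cite{BS80,BS81}. Let $W$ be a finite direct sum of copies of $\OO$, on each of which $D$ acts through an epimorphism $\rho:D\to T$. Call \emph{critical} the non-zero characters $v\circ\rho$, where $\rho$ is one of these epimorphisms and $v:\OO\to\R\cup\{\infty\}$ is a valuation. If no two critical characters are opposite, then $W\rtimes D$ is finitely presented.

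Let $\Theta$ be the set of non-zero restrictions of valuations to $T$. The minimum of $0,v(x_i),v(x_i-1)$ is always attained twice, so $\Theta\cap-\Theta=\emptyset$. The critical characters of $X_{12},X_{13},X_{23},X_{24},X_{34}$ lie respectively in
\[-\Theta\times0,\qquad 0\times-\Theta,\qquad\Theta\times-\Theta,\qquad\Theta\times0,\qquad0\times\Theta.\]
Hence $(X\times X')\rtimes D$ is finitely presented for any two of these five modules, except possibly for the pairs $\{X_{12},X_{24}\}$ and $\{X_{13},X_{34}\}$.

We deduce that $H=X_{12}X_{13}X_{23}D$ is finitely presented. The amalgam $\tilde H$ of $X_{12}X_{13}D$ and $X_{13}X_{23}D$ over $X_{13}D$ is finitely presented and maps onto $H$. Its normal subgroup $X_{13}$ injects into $H$. So $\ker(\tilde H\to H)$ is equivariantly isomorphic to the kernel of $\tilde H/X_{13}\to(X_{12}\times X_{23})\rtimes D$, which is finitely generated as a normal subgroup. In the same way $X_{23}X_{24}X_{34}D$ is finitely presented.

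Let $\tilde\Ab$ be generated by $D$ and the five groups above, subject to the relations holding in
\[X_{12}X_{13}X_{23}D,\qquad X_{23}X_{24}X_{34}D,\qquad X_{12}X_{34}D,\qquad X_{13}X_{24}D.\]
These four groups are finitely presented and are glued along the finitely generated groups $X_{ij}D$, so $\tilde\Ab$ is finitely presented. We show that the epimorphism $\tilde\Ab\to\Ab$ is injective. In $\tilde\Ab$, conjugating $x_{23}(-b)$ by the commuting elements $x_{12}(a)$ and $x_{34}(c)$ in both orders gives
\[[x_{12}(a),x_{24}(bc)]=[x_{34}(c),x_{13}(-ab)].\]
With $z(b)=[x_{12}(1),x_{24}(b)]$, it follows that
\[[x_{12}(a),x_{24}(b)]=z(ab),\qquad[x_{34}(c),x_{13}(-b)]=z(bc).\]
So $z(b)$ lies in both $\langle X_{12},X_{24}\rangle$ and $\langle X_{13},X_{34}\rangle$. These subgroups commute with each other, the first is centralized by $1\times T$, and the second by $T\times1$. Hence $z(b)$ commutes with both of them and with $D$, and $z$ is additive. Conjugation by an element of $X_{23}$ fixes $x_{24}(b)$ and multiplies $x_{12}(1)$ by an element of $X_{13}$, so it fixes $z(b)$ too. Thus $z(M)$ is central. All commutation rules between elementary matrices now hold in $\tilde\Ab$, with $z$ in place of $x_{14}$. So $\tilde\Ab=z(M)X_{13}X_{24}X_{12}X_{23}X_{34}D$, and this product injects into $\Ab$.
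\end{proof}

\subsection{End of the proof of Theorem \ref{thm-B}}

The subgroup
\[K=x_{13}(M_r)\,x_{24}(M_l)\,x_{14}(M_r+M_l)\]
is normal in $\Ab$. It is the normal closure of finitely many elements, because $M_r$ and $M_l$ are finitely generated modules and $T$ spans $\OO$. So $E=\Ab/K$ is finitely presented, and the image of $X_{14}$ is a central copy of $Z$. Put $G=E/Z$.

The unitriangular matrices give a $2$-nilpotent normal subgroup of $G$ with quotient $D$. The image of $X_{13}X_{23}X_{24}$ is an abelian normal subgroup, with finitely presented metabelian quotient $X_{12}X_{34}D$.

To see that $G$ is linear, let the upper left $3\times3$ block act on columns in $(M/M_r)\oplus M\oplus\OO$, and the lower right $3\times3$ block act on rows in $\OO\oplus M\oplus(M/M_l)$. These are linear actions of $\Ab$ on a free right $\OO$-module and on a free left $\OO$-module, both of finite rank. An element acts trivially on the first if and only if $d_2=d_3=1$, $a_{23}=0$, $a_{13}\in M_r$ and $a_{12}M\subset M_r$. The last condition means $a_{12}=0$, as one sees on $e_s$. Such an element also acts trivially on the second if and only if $a_{24}\in M_l$ and $a_{34}=0$. The common kernel is thus $KX_{14}$, and $G$ is linear over $\Fp(x_1,\dots,x_\nu)$.

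It remains to compute $\RR(G)$. Let $Z_n$ be as in Theorem \ref{thm-CLB}(3), and let $Z[y]$ be the span of the $\omega\in\Sigma$ with $p^{\ell(\omega)}\le y$. We claim that there is $c$ such that
\begin{equation}\label{eq-sandwich}
Z[n/c]\subset Z_n\subset Z[cn]\qquad\text{for all }n\ge1.
\end{equation}
The stack $x^m(\epsilon^{1-q})^\infty$ corresponds to the function $x^{1+q+\dots+q^{m-1}}\epsilon^{q^m}$. So by Lemma \ref{lem-machine}(2), each $\omega\in\Sigma$ is represented by some $e_sg$, where $g\in T$ has length $O(q^{\ell(\omega)/2})=O(p^{\ell(\omega)})$. Since $x_{14}(e_sg)=[x_{12}(g),x_{24}(e_s)]$, and $x_{12}(g)$ is the conjugate of $x_{12}(1)$ by $(g^{-1},1)\in D$, we get the first inclusion.

Conversely, an element of $Z$ of length at most $n$ is the class of the $(1,4)$ entry of a product of at most $n$ generators of $\Ab$. This entry is a sum of terms $fbf'$, where $b$ lies in a fixed finite subset of $M$, and $f,f'$ are products of at most $n$ elements of a fixed finite subset of $\OO$. So its image in $\OO^{\mathcal S}$ has poles of order $O(n)$ at $x_i=0,1,\infty$, and its coordinates lie in $L_m^{\otimes\nu}$ for some $m$ with $q^m=O(n)$. It is therefore a combination of configurations whose stacks have height at most $m$. By Lemma \ref{lem-machine}(1), the classes $\omega$ that occur satisfy $p^{\ell(\omega)}\le p^{2m}=O(n)$. This proves \eqref{eq-sandwich}.

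The filtration $Z[y]$ jumps exactly at the numbers $p^\ell$, $\ell\in J$. By \eqref{eq-sandwich} and Theorem \ref{thm-CLB}(3), $\RR(G)\sim\{p^\ell:\ell\in J\}\sim I$. \qed

\end{document}
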